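\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\chor}{chor}
\DeclareMathOperator{\cochord}{cochord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\val}{val}

\title{On approximating the chordality of intersections of two chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{chordality} of a graph is the least number of chordal graphs of which it is the intersection.
Chordality one can be recognized in linear time, while chordality at most $k$ is NP-complete for every $k \geq 3$, and the same has been announced for $k=2$.
These results leave open whether a graph of chordality two can be efficiently written as the intersection of a \emph{bounded} number of chordal graphs.
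We prove that it cannot, unless P=NP.
For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs of chordality at most two from those of chordality more than $(\log n)^{1-\varepsilon}$.
For graphs of maximum degree $\Delta$, we obtain a gap between two and $\Omega(\log\Delta/\log\log\Delta)$.
Hence, for fixed $a \leq b$, separating chordality at most $a$ from chordality more than $b$ is polynomial if $a=1$ and NP-hard in all other cases.
The first gap carries over to the co-chordal cover number, even when the quotient by the edge ideal has regularity at most two.
We complement these lower bounds with a polynomial-time algorithm that writes any graph of chordality two as the intersection of $O(n^{6/7})$ chordal graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Context.}
A classical way to describe a graph is as the intersection of a few graphs from a well-understood class.
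With interval graphs this leads to boxicity.
With chordal graphs it leads to \emph{chordality},\footnote{The same word is sometimes used for the length of a longest induced cycle. That is a different parameter.} which was introduced by Cozzens and Roberts~\cite{CR89} and studied under this name by McKee and Scheinerman~\cite{MS93}.
A graph has chordality at most $k$ if and only if it has $k$ tree decompositions such that any two non-adjacent vertices share no bag in at least one of them.
Equivalently, it is an intersection graph of convex subgraphs of a Cartesian product of $k$ trees~\cite{CMS25}.
Chordality is bounded from above by boxicity and by the chromatic number~\cite{MS93}.

The parameter also occurs in commutative algebra.
The chordality of the complement of a graph is called its \emph{co-chordal cover number}, and Woodroofe~\cite{Woo14} proved that it bounds the Castelnuovo--Mumford regularity of the quotient by the edge ideal.

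To make use of small chordality, one needs the chordal graphs themselves.
Their number need not be optimal: any bound that depends only on the chordality would often do.
This paper determines when such an approximate representation can be found in polynomial time.

\paragraph{Related work.}
Most of what is known concerns the exact problem.

{\it Recognition.}
Chordal graphs are recognized in linear time~\cite{RTL76}.
Chaniotis, Miraftab and Spirkl~\cite{CMS25} proved that chordality at most $k$ is NP-complete for every $k\geq 3$.
For complements of bipartite graphs, the problem amounts to covering a bipartite graph with $k$ chain subgraphs, which is NP-complete for $k=3$~\cite{Yan82} and polynomial for $k=2$~\cite{MaS94}.
The case $k=2$ for general graphs is singled out in the arXiv version of~\cite{CMS25}, whose authors announce a proof of NP-completeness obtained with Biedl and LaGrange.
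We have not seen that proof, and the announcement makes no claim about approximation.

{\it Approximation.}
The reduction in~\cite{CMS25} is from graph colouring, by means of a lexicographic product.
Indeed, replacing every vertex of a graph $F$ by two non-adjacent twins gives a graph of chordality $\chi(F)$.
By~\cite{Zuc07}, chordality is therefore NP-hard to approximate within $n^{1-\varepsilon}$, but on instances whose optimum grows with $n$.
A recent preprint~\cite{OAI26} proves that it is NP-hard to colour $3$-colourable graphs with any constant number of colours.
Through the same reduction, this separates chordality three from any constant.
This route gives nothing for chordality two, because bipartite graphs are easy to recognize.

\paragraph{Our contributions.}
We prove that approximation fails as soon as the optimum is two, and with an almost logarithmic gap.
The following tasks are NP-hard:
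\begin{itemize}
\item distinguishing chordality at most two from chordality more than $(\log n)^{1-\varepsilon}$, for every fixed $\varepsilon>0$ (Theorem~\ref{thm:main});
\item distinguishing chordality at most two from chordality $\Omega(\log\Delta/\log\log\Delta)$ in graphs of maximum degree $\Delta$, for every large constant $\Delta$ (Theorem~\ref{thm:degree}).
\end{itemize}
This settles the complexity of the gap problem for every pair of constant thresholds (Corollary~\ref{cor:dichotomy}).
The announced NP-completeness result is the case where both thresholds are two.
Our proofs rely neither on that result nor on~\cite{OAI26}.

\medskip
The reduction goes through an ordering problem.
In a perfect elimination ordering, one end of every non-edge precedes all common neighbours of its two ends.
We build graphs in which this condition says that a certain bipartite graph has a vertex cover inducing no directed cycle in a given digraph.
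A single such cover yields two chordal graphs, one for each side of the bipartition.
Conversely, $k$ chordal graphs yield a vertex cover that is a union of $k$ acyclic sets.
We then encode Label Cover so that such a union determines a list of $k$ labels for every variable.

Three standard ideas are used along the way.
They are the list version of Label Cover~\cite{ABSS97,BK22}, two-point sampling~\cite{CG89}, and repeated substitution into a directed cycle as a means of raising the dichromatic number (see, e.g.,~\cite{BCC13}).

\medskip
On the positive side, we show how to write a graph of chordality two as the intersection of $O(n^{6/7})$ chordal graphs in polynomial time (Theorem~\ref{thm:algo}).
So the $n^{1-\varepsilon}$ hardness of the general problem does not extend to these graphs, unless P=NP.
An exponent below $1/18$ would improve on the algorithm of~\cite{CGKNT26} for colouring $2$-dicolourable digraphs (Corollary~\ref{cor:dicolouring}).

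\medskip
Section~\ref{sec:def} fixes the notation and states the results from the literature on which the reduction is based.
Section~\ref{sec:hard} contains the lower bounds and Section~\ref{sec:algo} the algorithm.
Section~\ref{sec:conclusion} lists what remains open.

\section{Definitions and preliminary results}
\label{sec:def}

Graphs are finite and simple, and logarithms are in base two.
We write $N_G(v)$ for the neighbourhood of a vertex $v$ in a graph $G$.
A \emph{non-edge} is a pair of distinct non-adjacent vertices.

\paragraph{Chordal graphs and chordality.}
A graph is \emph{chordal} if it has no induced cycle of length at least four.
A \emph{representation} of $G$ of size $k$ is a list of chordal graphs $H_1,\ldots,H_k$ on $V(G)$ with $E(G)=E(H_1)\cap\cdots\cap E(H_k)$.
In other words, each $H_i$ contains $G$, and each non-edge of $G$ is a non-edge of some $H_i$.
The \emph{chordality} $\chor(G)$ is the least size $k\geq1$ of a representation.

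A linear order on the vertices of a graph is a \emph{perfect elimination ordering} if, for every vertex, its later neighbours form a clique.

\begin{lemma}[\cite{FG65,RTL76}]
\label{lem:peo}
A graph is chordal if and only if it has a perfect elimination ordering.
In linear time, one can find such an ordering or decide that there is none.
\end{lemma}

\paragraph{Digraphs.}
Digraphs have no loops.
Two opposite arcs are allowed, and they form a directed cycle.
We write $N^+(v)$ for the set of out-neighbours of $v$, and $N^+[v]=N^+(v)\cup\{v\}$.
A \emph{component} of a digraph is the vertex set of a connected component of its underlying graph.
A set of vertices is \emph{acyclic} if it induces no directed cycle.
A digraph is \emph{$k$-dicolourable} if its vertex set is a union of $k$ acyclic sets, and its \emph{dichromatic number} is the least such $k$.

\paragraph{Label Cover.}
An instance $\Phi$ of Label Cover consists of a bipartite multigraph $(U_1,U_2,E)$, an alphabet $\Sigma$, and a relation $R_e\subseteq\Sigma\times\Sigma$ for every edge $e$.
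A labelling $\sigma:U_1\cup U_2\to\Sigma$ \emph{satisfies} an edge $e$ with ends $u\in U_1$ and $v\in U_2$ if $(\sigma(u),\sigma(v))\in R_e$.
The \emph{value} $\val(\Phi)$ is the largest fraction of edges satisfied by a labelling.
The instance is a \emph{projection game} if, in every $R_e$, each first coordinate occurs in at most one pair.
By adding labels that occur in no relation, we may assume that both sides use the same alphabet and that $|\Sigma|\geq2$.

A reduction from 3SAT to Label Cover has \emph{soundness} $\delta$ if it maps satisfiable formulas to instances of value $1$, and unsatisfiable formulas to instances of value at most $\delta$.
The first lemma below is the usual combination of the PCP theorem, in its bounded-occurrence form, with parallel repetition.

\begin{lemma}[\cite{ALMSS98,Fei98,Raz98}]
\label{lem:raz}
There is a constant $\eta>0$ such that, for every integer $r\geq1$, 3SAT formulas of size $m$ reduce in time $m^{O(r)}$ to Label Cover with soundness $2^{-\eta r}$, alphabet size at most $7^r$ and maximum degree at most $5^r$.
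\end{lemma}

The next two results give sub-constant soundness in polynomial time.

\begin{lemma}[Moshkovitz and Raz~\cite{MR10}]
\label{lem:mr}
There is a constant $c\geq1$ such that, for every integer $p\geq2$ with $p^c\leq\log m$, 3SAT formulas of size $m$ reduce in time $m^{O(1)}$ to projection games with soundness $1/p$ and alphabet size at most $2^{p^c}$.
\end{lemma}

The \emph{$t$-fold parallel repetition} $\Phi^{\otimes t}$ has sides $U_1^t$ and $U_2^t$, edge set $E^t$ and alphabet $\Sigma^t$.
One of its edges is satisfied when all of its $t$ coordinates are.
If $\Phi$ has value $1$, then so does $\Phi^{\otimes t}$.

\begin{lemma}[Dinur and Steurer~\cite{DS14}]
\label{lem:ds}
If $\Phi$ is a projection game with $\val(\Phi)\leq\rho$, then $\val(\Phi^{\otimes t})\leq(4\rho)^{t/4}$.
\end{lemma}

\section{Intractability results}
\label{sec:hard}

Our main results are the following two theorems.

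\begin{theorem}
\label{thm:main}
For every fixed $\varepsilon\in(0,1)$, it is NP-hard to distinguish $n$-vertex graphs $G$ with $\chor(G)\leq2$ from those with $\chor(G)>(\log n)^{1-\varepsilon}$.
\end{theorem}

\begin{theorem}
\label{thm:degree}
There is a constant $\gamma>0$ such that the following holds for every large enough fixed $\Delta$.
Among graphs $G$ of maximum degree at most $\Delta$, it is NP-hard to distinguish $\chor(G)\leq2$ from $\chor(G)>\gamma\log\Delta/\log\log\Delta$.
\end{theorem}

Both are proved through one intermediate problem.

\begin{definition}
\label{def:linked}
A \emph{linked digraph} is a pair $(D,L)$.
Here $D$ is a digraph whose vertices are partitioned into two \emph{sides} $V_1$ and $V_2$ with no arc between them, and $L\subseteq V_1\times V_2$ is a set of \emph{links}.
The \emph{width} of $(D,L)$ is the largest size of a component of $D$.
We call $(D,L)$ \emph{simple} if any two components of $D$ are joined by at most one link.
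\end{definition}

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[Acyclic Link Cover]\
\begin{description}
\item[Input:] a linked digraph $(D,L)$ and an integer $k\geq1$.
\item[Question:] Are there $k$ acyclic sets of $D$ whose union contains an end of every link?
\end{description}
\end{problem}
\end{minipage}}
\end{center}

We call such a family of sets a \emph{$k$-cover}, and we denote by $\tau(D,L)$ the least $k\geq1$ for which there is one.
Section~\ref{sec:graph} shows that, for simple linked digraphs, chordality captures $\tau$ within a factor of two.
Section~\ref{sec:simple} removes the assumption of simplicity, and Section~\ref{sec:lc} proves that $\tau$ is hard to approximate.

\subsection{From linked digraphs to chordality}
\label{sec:graph}

\begin{definition}
\label{def:graph}
Let $(D,L)$ be a simple linked digraph.
The graph $G_{D,L}$ has vertex set $V(D)$ and the following edges:
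\begin{itemize}
\item every component of $D$ is a clique;
\item for every link $(x,y)$, every vertex of $N^+[x]$ is adjacent to every vertex of $N^+[y]$, except that $x$ is not adjacent to $y$.
\end{itemize}
\end{definition}

By simplicity, all edges between two given components come from the same link.
In particular, every link is a non-edge of $G_{D,L}$.
Moreover, if $(x,y)$ is a link, then the neighbours of $y$ in the component of $x$ are exactly the vertices of $N^+(x)$, and symmetrically.

\begin{lemma}
\label{lem:upper}
Every simple linked digraph satisfies $\chor(G_{D,L})\leq2\tau(D,L)$.
\end{lemma}

\begin{proof}
Let $G=G_{D,L}$.
To every acyclic set $W$ we associate two chordal supergraphs $H_W^1$ and $H_W^2$ of $G$.

Order each component $C$ of $D$ by listing first $C\cap W$, in such a way that all arcs inside this set go forward, and then $C\setminus W$ arbitrarily.
Denote this order by $\prec$.
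Every vertex of $W$ precedes all of its out-neighbours.
The edges of $H_W^1$ are:
\begin{itemize}
\item all pairs inside a component contained in $V_1$;
\item all pairs inside $V_2$;
\item all pairs $\{x,y\}$ with $x\in V_1$ and $y\in V_2$ such that the component of $x$ contains a vertex $x'\in N_G(y)$ with $x'\preceq x$.
\end{itemize}
This graph contains $G$.
To see that it is chordal, list the components of $V_1$ one after the other, each in the order $\prec$, and then list $V_2$.
The later neighbours of a vertex of $V_2$ lie in the clique $V_2$.
The later neighbours of a vertex $x\in V_1$ are the later vertices of its component, together with its neighbours in $V_2$.
Both sets are cliques, and by the third item each vertex of the second set is adjacent to each vertex of the first.
So we have a perfect elimination ordering.
The graph $H_W^2$ is defined in the same way with the two sides exchanged.

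Now let $W_1,\ldots,W_k$ be a $k$-cover, with $k\geq1$.
We claim that every non-edge $\{x,y\}$ of $G$ is a non-edge of one of the $2k$ graphs $H_{W_i}^j$.
If $x$ and $y$ lie in the same side $V_j$, then they lie in different components, so they are non-adjacent in $H_{W_1}^j$.
Otherwise, let $C\subseteq V_1$ be the component of $x$ and let $C'\subseteq V_2$ be the component of $y$.
If $N_G(y)\cap C=\emptyset$, then $x$ and $y$ are non-adjacent in $H_{W_1}^1$.
If $N_G(x)\cap C'=\emptyset$, then they are non-adjacent in $H_{W_1}^2$.

In the remaining case there is a link $(x_0,y_0)$ between $C$ and $C'$.
Since it is unique, we have $x\in N^+[x_0]$ and $y\in N^+[y_0]$.
As $x$ and $y$ are non-adjacent in $G$, it follows that $(x,y)=(x_0,y_0)$.
So some $W_i$ contains $x$ or $y$, and by symmetry we may assume that $x\in W_i$.
All vertices of $N_G(y)\cap C=N^+(x)$ then come after $x$ in the order associated with $W_i$.
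Hence $x$ and $y$ are non-adjacent in $H_{W_i}^1$.
\end{proof}

\begin{lemma}
\label{lem:lower}
Every simple linked digraph satisfies $\tau(D,L)\leq\chor(G_{D,L})$.
Moreover, a representation of $G_{D,L}$ of size $k$ can be turned into a $k$-cover in polynomial time.
\end{lemma}

\begin{proof}
Let $H_1,\ldots,H_k$ be a representation, and let $\prec_i$ be a perfect elimination ordering of $H_i$ (Lemma~\ref{lem:peo}).
Define
\[
W_i=\{v\in V(D)\mid v\prec_i z\text{ for every }z\in N^+(v)\}.
\]
Every arc leaving a vertex of $W_i$ goes forward in $\prec_i$, so $W_i$ is acyclic.

Let $(x,y)$ be a link.
It is a non-edge of some $H_i$, and by symmetry we may assume that $x\prec_i y$.
Every $z\in N^+(x)$ is adjacent to both $x$ and $y$ in $G_{D,L}$, and hence in $H_i$.
If $z\prec_i x$, then $z$ has two non-adjacent later neighbours, which is impossible.
Therefore $x\in W_i$, and $W_1,\ldots,W_k$ is a $k$-cover.
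\end{proof}

\subsection{Reduction to simple linked digraphs}
\label{sec:simple}

We now take many copies of each component, and we keep a single link between any two copies of linked components.
A cover of the new instance may treat different copies differently.
The links are distributed so that one can nevertheless select one copy of each component and recover a cover of the original instance.

\begin{definition}
\label{def:simple}
Let $(D,L)$ be a linked digraph of width $M$, and let $q$ be a prime with $2M^4<q\leq4M^4$.
The linked digraph $(D^*,L^*)$ is constructed as follows.
\begin{itemize}
\item For every component $C\subseteq V_1$ and every $a\in\mathbb F_q$, the first side contains a copy of $D[C]$ on the vertex set $C\times\{a\}$.
\item For every component $C'\subseteq V_2$ and every $b\in\mathbb F_q^2$, the second side contains a copy of $D[C']$ on the vertex set $C'\times\{b\}$.
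\item For every pair $C,C'$ joined by at least one link, fix a map $\varphi_{C,C'}:\mathbb F_q\to L\cap(C\times C')$ under which each of these links has at least $q/(2M^2)$ preimages.
For every $a\in\mathbb F_q$ and every $b=(b_1,b_2)\in\mathbb F_q^2$, put in $L^*$ the link
\[
\big((x,a),(y,b)\big),\qquad\text{where }(x,y)=\varphi_{C,C'}(b_1a+b_2).
\]
\end{itemize}
\end{definition}

The prime $q$ exists by Bertrand's postulate.
The maps $\varphi_{C,C'}$ exist because at most $M^2$ links join $C$ and $C'$, and $\lfloor q/M^2\rfloor\geq q/(2M^2)$.
By construction $(D^*,L^*)$ is simple, and it can be computed in polynomial time.

\begin{lemma}
\label{lem:simple}
We have $\tau(D^*,L^*)=\tau(D,L)$.
Moreover, a $k$-cover of $(D^*,L^*)$ can be turned into a $k$-cover of $(D,L)$ in polynomial time.
\end{lemma}

\begin{proof}
A $k$-cover of $(D,L)$, repeated in all copies, is a $k$-cover of $(D^*,L^*)$.
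Conversely, let $W_1^*,\ldots,W_k^*$ be a $k$-cover of $(D^*,L^*)$, and let $W^*$ be its union.
For $x\in V_1$, let
\[
A_x=\{a\in\mathbb F_q\mid(x,a)\notin W^*\}.
\]
Call $x$ \emph{heavy} if $|A_x|\geq q/M$, and \emph{light} otherwise.
Call a vertex $y\in V_2$ \emph{forced} if it is linked to a heavy vertex.
Every link of $L$ has a light end or a forced end.

Let $C\subseteq V_1$ be a component.
It has at most $M$ light vertices, so the union of their sets $A_x$ has fewer than $q$ elements.
Choose $a_C\in\mathbb F_q$ outside this union.
Then $(x,a_C)\in W^*$ for every light $x\in C$.

Next, let $C'\subseteq V_2$ be a component, and let $y\in C'$ be forced.
Fix a heavy vertex $x$ linked to $y$, and let $C$ be its component.
For $b=(b_1,b_2)$ uniformly random in $\mathbb F_q^2$, let
\[
Z_y(b)=\big|\{a\in A_x\mid\varphi_{C,C'}(b_1a+b_2)=(x,y)\}\big|.
\]
The random variables $b_1a+b_2$, for $a\in\mathbb F_q$, are uniform and pairwise independent.
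Thus $Z_y$ is a sum of pairwise independent indicator variables.
Its variance is at most its mean $\mu$, and
\[
\mu\geq\frac qM\cdot\frac1{2M^2}>M.
\]
By Chebyshev's inequality, $\Pr[Z_y=0]\leq1/\mu<1/M$.
Since $|C'|\leq M$, there is $b_{C'}\in\mathbb F_q^2$ such that $Z_y(b_{C'})>0$ for every forced $y\in C'$.
It can be found by trying all $q^2$ values.
For every forced $y\in C'$, the vertex $(y,b_{C'})$ is then linked to a vertex outside $W^*$, and so $(y,b_{C'})\in W^*$.

We have selected one copy of every component of $D$.
Let $W_i$ be the set of vertices of $D$ whose selected copy lies in $W_i^*$.
A directed cycle stays inside one component, so $W_i$ is acyclic.
The union of the sets $W_i$ contains all light vertices and all forced vertices.
Hence they form a $k$-cover of $(D,L)$.
\end{proof}

We summarize the last three lemmas.

\begin{corollary}
\label{cor:transfer}
Let $(D,L)$ be a linked digraph of width $M$, and let $G=G_{D^*,L^*}$.
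Then $G$ can be computed in polynomial time, it has at most $16M^8|V(D)|$ vertices, and
\[
\tau(D,L)\leq\chor(G)\leq2\tau(D,L).
\]
If every component of $D$ is linked to at most $d\geq1$ others, then $G$ has maximum degree at most $17dM^9$.
\end{corollary}

\begin{proof}
The inequalities follow from Lemmas~\ref{lem:upper},~\ref{lem:lower} and~\ref{lem:simple}.
Each component has at most $q^2\leq16M^8$ copies, which bounds the number of vertices.
The neighbours of a vertex of $G$ lie in its own component of $D^*$ and in at most $dq^2$ others.
Its degree is thus at most $M(1+dq^2)\leq17dM^9$.
\end{proof}

\subsection{Reduction from Label Cover}
\label{sec:lc}

Every variable will be represented by a digraph whose vertices are the lists of $k$ labels.

\begin{definition}
\label{def:words}
For $s\geq2$ and $k\geq0$, the digraph $\Gamma_{s,k}$ has as vertices the words of length $k$ over $\mathbb Z_s$.
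There is an arc from $\alpha$ to $\beta\neq\alpha$ if $\beta_i=\alpha_i+1$ in $\mathbb Z_s$, where $i$ is the first position at which the two words differ.
\end{definition}

This is the $k$-th lexicographic power of a directed cycle of length $s$.
It has a single component.

\begin{lemma}
\label{lem:words}
The digraph $\Gamma_{s,k}$ has the following properties.
\begin{enumerate}
\item For every $\ell\in\mathbb Z_s$, the words that do not contain the letter $\ell$ form an acyclic set.
\item For any $k$ acyclic sets, there is a word that belongs to none of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first property, order the other letters as $\ell+1<\ell+2<\cdots<\ell+s-1$.
Every arc between two words avoiding $\ell$ goes forward in the resulting lexicographic order.

We prove the second property by induction on $k$.
For $k=0$, take the empty word.
Let $k\geq1$, and let $W_1,\ldots,W_k$ be acyclic.
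Any $s$ words whose first letters are $0,1,\ldots,s-1$ form a directed cycle.
So there is a letter $\ell$ such that no word of $W_k$ starts with $\ell$.
The words starting with $\ell$ induce a copy of $\Gamma_{s,k-1}$.
By induction, one of them lies outside $W_1\cup\cdots\cup W_{k-1}$.
\end{proof}

\begin{definition}
\label{def:lc}
Let $\Phi$ be an instance of Label Cover, with its alphabet identified with $\mathbb Z_s$, and let $k\geq1$.
The linked digraph $(D_{\Phi,k},L_{\Phi,k})$ is constructed as follows.
\begin{itemize}
\item For $j\in\{1,2\}$ and every $w\in U_j$, the side $V_j$ contains a copy of $\Gamma_{s,k}$, whose vertices are denoted by $(w,\alpha)$.
\item For $u\in U_1$ and $v\in U_2$, the vertices $(u,\alpha)$ and $(v,\beta)$ are linked if there is an edge $e$ between $u$ and $v$ such that $(\alpha_i,\beta_j)\notin R_e$ for all $1\leq i,j\leq k$.
\end{itemize}
\end{definition}

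\begin{lemma}
\label{lem:yes}
If $\val(\Phi)=1$, then $\tau(D_{\Phi,k},L_{\Phi,k})=1$.
\end{lemma}

\begin{proof}
Let $\sigma$ satisfy all edges.
Let $W$ be the set of vertices $(w,\alpha)$ such that $\sigma(w)$ is not a letter of $\alpha$.
It is acyclic by the first part of Lemma~\ref{lem:words}.
Suppose that $(u,\alpha)\in V_1$ and $(v,\beta)\in V_2$ both lie outside $W$.
Then $\sigma(u)$ is a letter of $\alpha$ and $\sigma(v)$ is a letter of $\beta$.
Since $(\sigma(u),\sigma(v))\in R_e$ for every edge $e$ between $u$ and $v$, the two vertices are not linked.
\end{proof}

\begin{lemma}
\label{lem:no}
If $\val(\Phi)<1/k^2$, then $\tau(D_{\Phi,k},L_{\Phi,k})>k$.
\end{lemma}

\begin{proof}
Suppose that there is a $k$-cover.
By the second part of Lemma~\ref{lem:words}, for every $w\in U_1\cup U_2$ there is a word $\alpha^w$ such that $(w,\alpha^w)$ lies in no set of the cover.
Let $e$ be an edge with ends $u\in U_1$ and $v\in U_2$.
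The vertices $(u,\alpha^u)$ and $(v,\alpha^v)$ cannot be linked, so $(\alpha^u_i,\alpha^v_j)\in R_e$ for some $i$ and $j$.
Now label every $w$, independently, by the letter of $\alpha^w$ at a uniformly random position.
Each edge is satisfied with probability at least $1/k^2$, so $\val(\Phi)\geq1/k^2$.
\end{proof}

Let $G_{\Phi,k}$ be the graph that Corollary~\ref{cor:transfer} associates with $(D_{\Phi,k},L_{\Phi,k})$.
This linked digraph has width $s^k$, so $G_{\Phi,k}$ can be computed in time polynomial in $s^k$ and the size of $\Phi$.
By Lemmas~\ref{lem:yes} and~\ref{lem:no},
\begin{equation}
\label{eq:gap}
\val(\Phi)=1\ \Longrightarrow\ \chor(G_{\Phi,k})\leq2,
\qquad\qquad
\val(\Phi)<1/k^2\ \Longrightarrow\ \chor(G_{\Phi,k})>k.
\end{equation}
It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a 3SAT formula of size $m$.
We may assume that $m$ is large in terms of $\varepsilon$.
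With $c$ as in Lemma~\ref{lem:mr}, set
\[
k=\big\lfloor(\log m)^{1-\varepsilon/2}\big\rfloor,\qquad
p=\big\lfloor k^{\varepsilon/(2c)}\big\rfloor,\qquad
t=\lceil48c/\varepsilon\rceil.
\]
Then $p^c\leq k^{\varepsilon/2}\leq\log m$, and $p/4\geq k^{\varepsilon/(4c)}$ because $m$ is large.
Apply Lemma~\ref{lem:mr}, and let $\Phi$ be the $t$-fold parallel repetition of the resulting projection game.
Since $t$ is a constant, this takes polynomial time.
If the formula is satisfiable, then $\val(\Phi)=1$.
Otherwise, Lemma~\ref{lem:ds} gives
\[
\val(\Phi)\leq(4/p)^{t/4}\leq k^{-\varepsilon t/(16c)}\leq k^{-3}<k^{-2}.
\]
The alphabet size $s$ of $\Phi$ satisfies
\[
\log(s^k)\leq ktp^c\leq tk^{1+\varepsilon/2}\leq t\log m.
\]
Hence $G_{\Phi,k}$ is computed in time $m^{O(1)}$, and in particular it has $n\leq m^{O(1)}$ vertices.
So $(\log n)^{1-\varepsilon}=O((\log m)^{1-\varepsilon})$, which is at most $k$ for large $m$.
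The theorem follows from~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Fix $k\geq2$, and let $\Phi$ be given by Lemma~\ref{lem:raz} with $r=\lceil(3\log k)/\eta\rceil$.
The soundness is at most $k^{-3}$.
Both the alphabet size $s$ and the maximum degree $d$ of $\Phi$ are at most $k^{O(1)}$.
By Corollary~\ref{cor:transfer}, the maximum degree of $G_{\Phi,k}$ is at most $17ds^{9k}\leq k^{\lambda k}$, for an absolute constant $\lambda\geq1$.
Since $k$ is fixed, the reduction takes polynomial time.

Given a large $\Delta$, take $k=\lfloor\log\Delta/(\lambda\log\log\Delta)\rfloor$.
Then $\log k\leq\log\log\Delta$, so $k^{\lambda k}\leq\Delta$.
The theorem follows from~\eqref{eq:gap}, with $\gamma=1/\lambda$.
\end{proof}

\begin{corollary}
\label{cor:dichotomy}
Let $1\leq a\leq b$ be fixed integers.
Distinguishing $\chor(G)\leq a$ from $\chor(G)>b$ takes linear time if $a=1$.
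If $a\geq2$, it is NP-hard, even for graphs whose maximum degree is bounded in terms of $b$.
\end{corollary}

\begin{proof}
For $a=1$, use Lemma~\ref{lem:peo}.
For $a\geq2$, use Theorem~\ref{thm:degree} with $\Delta$ large enough.
\end{proof}

In particular, unless P=NP, there are no functions $f$ and $g$ such that every graph of chordality $k$ can be given a representation of size $f(k)$ in time $n^{g(k)}$.

\subsection{Application to co-chordal covers}
\label{sec:cochordal}

Let $F$ be a graph and let $\overline F$ be its complement.
The \emph{co-chordal cover number} of $F$ is $\cochord(F)=\chor(\overline F)$.
Fix a field, let $R$ be the polynomial ring over this field with one variable $X_v$ for each vertex $v$, and let $I(F)$ be the ideal generated by the monomials $X_uX_v$ with $\{u,v\}\in E(F)$.
Woodroofe~\cite{Woo14} proved that $\reg(R/I(F))\leq\cochord(F)$.
We show that the right-hand side remains hard to approximate when the left-hand side is known to be small.

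We only need the following consequence of Hochster's formula~\cite{Hoc77}.
One has $\reg(R/I(F))\leq2$ if and only if the clique complex of every induced subgraph of $\overline F$ has zero homology, over the chosen field, in all dimensions $i\geq2$.

\begin{lemma}
\label{lem:homology}
Let $(D,L)$ be a simple linked digraph and let $S\subseteq V(D)$.
The clique complex of $G_{D,L}[S]$ has zero homology in all dimensions $i\geq2$, over every field.
\end{lemma}

\begin{proof}
Let $K_0$ be the disjoint union of the simplices on the sets $C\cap S$, where $C$ ranges over the components of $D$.
For a link $\ell=(x,y)$, let $K_\ell$ be the union of the two simplices on
\[
\big(N^+[x]\cup N^+(y)\big)\cap S
\qquad\text{and}\qquad
\big(N^+(x)\cup N^+[y]\big)\cap S.
\]
Each of these complexes is a cone or a disjoint union of simplices, so it has no homology in positive dimension.

A clique meets at most one component on each side.
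If it lies in one side, then it is a face of $K_0$.
Otherwise it is a face of $K_\ell$ for exactly one link $\ell$.
So the clique complex is obtained from $K_0$ by adding the complexes $K_\ell$ one at a time.
When $K_\ell$ is added, with $\ell=(x,y)$, its intersection with the current complex is the disjoint union of the two, possibly empty, simplices on $N^+[x]\cap S$ and $N^+[y]\cap S$.
This intersection has no homology in positive dimension either.
By the Mayer--Vietoris sequence, the homology stays zero in all dimensions $i\geq2$.
\end{proof}

All graphs produced in the proof of Theorem~\ref{thm:main} are of the form $G_{D,L}$ with $(D,L)$ simple.
Taking their complements, we obtain:

\begin{corollary}
\label{cor:cochord}
For every fixed $\varepsilon\in(0,1)$, it is NP-hard to distinguish $\cochord(F)\leq2$ from $\cochord(F)>(\log n)^{1-\varepsilon}$, even among $n$-vertex graphs $F$ with $\reg(R/I(F))\leq2$ over every field.
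\end{corollary}

\section{Algorithm for graphs with chordality two}
\label{sec:algo}

In this section the input graph is promised to have chordality at most two, but no representation is given.

\begin{theorem}
\label{thm:algo}
Given an $n$-vertex graph $G$ with $\chor(G)\leq2$, a representation of $G$ of size $O(n^{6/7})$ can be computed in polynomial time.
\end{theorem}

The algorithm removes large stable sets as long as it finds some.
What remains is covered by few cliques, and each pair of these cliques is handled separately.
We use two known algorithms.
A bipartite graph is a \emph{chain graph} if it has no induced matching with two edges.

\begin{lemma}[Gavril~\cite{Gav72}]
\label{lem:gavril}
In a chordal graph, one can compute in polynomial time a stable set $S$ and a partition of the vertex set into $|S|$ cliques.
\end{lemma}

\begin{lemma}[Ma and Spinrad~\cite{MaS94}]
\label{lem:chain}
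Given a bipartite graph, one can find in polynomial time two chain subgraphs that cover its edges, whenever they exist.
\end{lemma}

The complement of a bipartite graph $B$ has no induced cycle of length five or more.
So it is chordal exactly when it has no induced $4$-cycle, that is, when $B$ is a chain graph.
Lemma~\ref{lem:chain} therefore computes a representation of size two for any graph of chordality at most two whose vertex set is a union of two cliques.

The next lemma adapts the argument that Wagon~\cite{Wag80} used to colour graphs with no large induced matching.

\begin{lemma}
\label{lem:wagon}
Given a graph $G$ with $\chor(G)\leq2$ and an integer $t\geq1$, one can find in polynomial time either a stable set of size at least $t$, or a partition of $V(G)$ into at most $t^3$ cliques.
\end{lemma}

\begin{proof}
We first claim that, for every non-edge $\{u,v\}$, the set $Q_{uv}=N_G(u)\cap N_G(v)$ induces a chordal graph.
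Let $H_1,H_2$ be a representation of $G$, with $\{u,v\}\notin E(H_1)$.
Since $H_1$ has no induced $4$-cycle, $Q_{uv}$ is a clique of $H_1$.
Hence $G[Q_{uv}]=H_2[Q_{uv}]$, which proves the claim.

Starting from $S=\emptyset$, enlarge a stable set $S$ by the following two operations for as long as possible:
\begin{itemize}
\item add a vertex outside $S$ that has no neighbour in $S$;
\item replace a vertex $v\in S$ by two non-adjacent vertices, each having $v$ as its only neighbour in $S$.
\end{itemize}
If $|S|\geq t$ at the end, we are done.
So assume that $|S|<t$.
For every $v\in S$, the vertex $v$ and the vertices whose only neighbour in $S$ is $v$ form a clique.
Every vertex outside these $|S|$ cliques lies in $Q_{uv}$ for some distinct $u,v\in S$.
Apply Lemma~\ref{lem:gavril} to each $G[Q_{uv}]$.
Either we find a stable set of size at least $t$, or each $Q_{uv}$ is covered by fewer than $t$ cliques.
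In the latter case $V(G)$ is covered by at most $t+t\binom t2\leq t^3$ cliques, and we obtain a partition by deleting repeated vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We may assume that $G$ is not complete.
Let $t=\lceil n^{1/7}\rceil$.
Every induced subgraph of $G$ has chordality at most two, so we can apply Lemma~\ref{lem:wagon} repeatedly, each time removing the stable set that it finds.
This partitions $V(G)$ into at most $n/t$ stable sets and at most $t^3$ cliques.

For each of the stable sets $S$, we output the graph obtained from $G$ by making $V(G)\setminus S$ a clique.
It is chordal, as can be seen by listing $S$ first.
Every non-edge of $G$ with an end in $S$ is a non-edge of this graph.

For each pair $K,K'$ of the cliques, we compute a representation of $G[K\cup K']$ of size two by Lemma~\ref{lem:chain}.
We add all other vertices of $G$ to both graphs as universal vertices, which keeps them chordal, and we output the two results.

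All output graphs contain $G$.
Every non-edge of $G$ has an end in one of the stable sets or joins two of the cliques.
We thus obtain a representation, of size at most $n/t+t^6=O(n^{6/7})$.
\end{proof}

A large improvement of the exponent would have consequences for digraph colouring.

\begin{corollary}
\label{cor:dicolouring}
Let $h$ be a non-decreasing function.
Suppose that a representation of size at most $h(n)$ can be computed in polynomial time for every $n$-vertex graph of chordality at most two.
Then every $2$-dicolourable digraph on $m$ vertices can be partitioned into at most $2h(32m^9)$ acyclic sets in polynomial time.
\end{corollary}

\begin{proof}
Let the two sides of $D$ be two copies of the given digraph, and link the two copies of each vertex.
Taking the first colour class on the first side and the second colour class on the second side shows that $\tau(D,L)=1$.
So the graph $G$ of Corollary~\ref{cor:transfer} has chordality at most two, and it has at most $32m^9$ vertices.
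By Lemmas~\ref{lem:lower} and~\ref{lem:simple}, a representation of $G$ of size $k$ yields a $k$-cover of $(D,L)$ in polynomial time.
Restricting each of its sets to each side gives $2k$ acyclic sets that cover the given digraph.
\end{proof}

The best guarantee that we know for the latter problem is $2\sqrt m$ acyclic sets~\cite{CGKNT26}.
It would be improved by any bound $h(n)=O(n^\delta)$ with $\delta<1/18$.

\section{Conclusion and open questions}
\label{sec:conclusion}

Unless P=NP, chordality one is the only constant promise under which a representation of bounded size can be found in polynomial time.
Under the promise of chordality two, the best achievable size lies between $(\log n)^{1-\varepsilon}$ and $O(n^{6/7})$, and we have not determined it.
Is there a polynomial lower bound?
By Corollary~\ref{cor:transfer}, it would be enough to prove one for Acyclic Link Cover with optimum one.

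The graphs of Lemma~\ref{lem:upper} are in general not interval graphs, so our reduction does not apply to boxicity two.
Is it NP-hard to distinguish intersection graphs of axis-parallel rectangles from graphs of boxicity more than $k$, for every constant $k$?
Finally, the clique number of our instances grows with the gap.
It would be interesting to know whether Corollary~\ref{cor:dichotomy} holds for triangle-free graphs.

\begin{thebibliography}{99}

\bibitem{ABSS97}
S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk.
The hardness of approximate optima in lattices, codes, and systems of linear equations.
{\em J. Comput. Syst. Sci.}, 54(2):317--331, 1997.

\bibitem{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
{\em J. ACM}, 45(3):501--555, 1998.

\bibitem{BK22}
L.~Barto and M.~Kozik.
Combinatorial gap theorem and reductions between promise CSPs.
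In {\em SODA}, 2022.

\bibitem{BCC13}
E.~Berger, K.~Choromanski, M.~Chudnovsky, J.~Fox, M.~Loebl, A.~Scott, P.~Seymour, and S.~Thomass\'e.
Tournaments and colouring.
{\em J. Combin. Theory Ser. B}, 103(1):1--20, 2013.

\bibitem{CGKNT26}
P.~Chalermsook, H.~Gahlawat, F.~Klingelhoefer, A.~Newman, and C.~Tang.
Hardness and approximation for coloring digraphs.
arXiv:2605.19654, 2026.

\bibitem{CMS25}
A.~Chaniotis, B.~Miraftab, and S.~Spirkl.
Graphs of bounded chordality.
{\em Electron. J. Combin.}, 32(4):P4.7, 2025. arXiv:2404.05992.

\bibitem{CG89}
B.~Chor and O.~Goldreich.
On the power of two-point based sampling.
{\em J. Complexity}, 5(1):96--106, 1989.

\bibitem{CR89}
M.~B. Cozzens and F.~S. Roberts.
On dimensional properties of graphs.
{\em Graphs Combin.}, 5:29--46, 1989.

\bibitem{DS14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In {\em STOC}, 2014. arXiv:1305.1979.

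\bibitem{Fei98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
{\em J. ACM}, 45(4):634--652, 1998.

\bibitem{FG65}
D.~R. Fulkerson and O.~A. Gross.
Incidence matrices and interval graphs.
{\em Pacific J. Math.}, 15(3):835--855, 1965.

\bibitem{Gav72}
F.~Gavril.
Algorithms for minimum coloring, maximum clique, minimum covering by cliques, and maximum independent set of a chordal graph.
{\em SIAM J. Comput.}, 1(2):180--187, 1972.

\bibitem{Hoc77}
M.~Hochster.
Cohen--Macaulay rings, combinatorics, and simplicial complexes.
In {\em Ring Theory II}, pages 171--223. Dekker, 1977.

\bibitem{MaS94}
T.-H. Ma and J.~P. Spinrad.
On the 2-chain subgraph cover and related problems.
{\em J. Algorithms}, 17(2):251--268, 1994.

\bibitem{MS93}
T.~A. McKee and E.~R. Scheinerman.
On the chordality of a graph.
{\em J. Graph Theory}, 17(2):221--232, 1993.

\bibitem{MR10}
D.~Moshkovitz and R.~Raz.
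Two-query PCP with subconstant error.
{\em J. ACM}, 57(5), Article 29, 2010.

\bibitem{OAI26}
OpenAI.
Hardness of finding large independent sets in three-colorable graphs.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Raz98}
R.~Raz.
A parallel repetition theorem.
{\em SIAM J. Comput.}, 27(3):763--803, 1998.

\bibitem{RTL76}
D.~J. Rose, R.~E. Tarjan, and G.~S. Lueker.
Algorithmic aspects of vertex elimination on graphs.
{\em SIAM J. Comput.}, 5(2):266--283, 1976.

\bibitem{Wag80}
S.~Wagon.
A bound on the chromatic number of graphs without certain induced subgraphs.
{\em J. Combin. Theory Ser. B}, 29(3):345--346, 1980.

\bibitem{Woo14}
R.~Woodroofe.
Matchings, coverings, and Castelnuovo--Mumford regularity.
{\em J. Commut. Algebra}, 6(2):287--304, 2014.

\bibitem{Yan82}
M.~Yannakakis.
The complexity of the partial order dimension problem.
{\em SIAM J. Algebraic Discrete Methods}, 3(3):351--358, 1982.

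\bibitem{Zuc07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of max clique and chromatic number.
{\em Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
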